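\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\dd}{\textup{d}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\textup{Variance}}

\title{A short proof of the moment formula for conditional first passage times under fast inactivation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A diffusing particle with a finite lifetime may be inactivated before it reaches its target. If inactivation is fast, then the few particles that do arrive have nearly the same first passage time (FPT). Lawley made this precise by finding the asymptotics of every conditional moment of the FPT, for a gamma distributed lifetime, from only the logarithmic short time behavior of the unconditioned FPT distribution. His proof is a Laplace-type analysis of several integrals and rests on four lemmas. In this paper, we prove the full theorem in less than a page with no lemmas. The main step is a single application of Jensen's inequality. The same argument covers moments of every real order and every lifetime with an exponential tail on a logarithmic scale.
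\end{abstract}

\section{Introduction}

The timescale of many processes in chemistry and cell biology is set by a first passage time (FPT), the time that a random searcher needs to reach a target \cite{redner}. Often the searcher is mortal. For example, a signaling protein may be inactivated on its way from the cell membrane to the nucleus. The search time then competes with a lifetime \cite{meerson,grebenkov}, and one observes only those searchers which arrive while still active.

Ma et al.\ \cite{ma} studied this situation in reconstructed cell geometries. They found that fast inactivation makes the observed arrival times shorter, sharper, and less sensitive to organelle barriers. Lawley \cite{lawley} explained these findings by a general theorem. Let $\tau$ be the FPT in the absence of inactivation, and suppose that
\begin{align}\label{log}
\lim_{t\to0+}t\ln\P(\tau\le t)=-C<0.
\end{align}
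The theorem says that if $\sigma$ is an independent gamma distributed lifetime with rate $\lambda$, then the $m$th moment of $\tau$ given $\tau<\sigma$ is asymptotic to $(C/\lambda)^{m/2}$ as $\lambda\to\infty$.

The difficulty is that \eqref{log} is a weak hypothesis. It gives no density for $\tau$, and it determines $\P(\tau\le t)$ only up to a factor $e^{o(1/t)}$. A conditional moment is a ratio of two exponentially small quantities, and this factor must be shown to cancel. The proof in \cite{lawley} first writes the moment as a difference of two ratios of integrals. Three further lemmas then localize these integrals near a maximum, compare integrals with different powers, and show that the second ratio is negligible. To our knowledge, no simpler proof of the full statement has appeared.

In this paper, we avoid these integrals. We bound the conditional mean of one function of the rescaled FPT, and the bound tends to the minimum value of that function. This forces the rescaled FPT toward the minimizer and gives all the moments at once.

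Section~\ref{results} summarizes the result and the idea of the proof, and section~\ref{math} gives the proof. Section~\ref{examples} contains examples. We end with an extension and an account of the earlier work on which we draw.

\section{Summary of main results}\label{results}

We write $f\sim g$ when $f/g\to1$. Assuming \eqref{log}, we prove that for every real $m$,
\begin{align}\label{res0}
\E[\tau^{m}\,|\,\tau<\sigma]\sim\Big(\frac{C}{\lambda}\Big)^{m/2}\quad\text{as }\lambda\to\infty.
\end{align}
The case $m\ge1$ is the main theorem of \cite{lawley}.

The idea is to replace $\tau$ and $\sigma$ by $V=C/\tau$ and $W=\lambda\sigma$. Both have tail $e^{-x+o(x)}$, and neither law depends on $\lambda$. If $r=\sqrt{C\lambda}$ and $X=\tau\sqrt{\lambda/C}$, then two observations are immediate.
\begin{enumerate}
\item[(a)] The event $\tau<\sigma$ has probability at least $e^{-2r+o(r)}$, because it occurs whenever $V$ and $W$ both exceed $r$.
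\item[(b)] On this event, $r(X+1/X)\le V+W$.
\end{enumerate}
By Jensen's inequality, conditioning on an event as likely as the one in (a) cannot push $V+W$ much above $2r$. By (b), $X+1/X$ is then close to its minimum value $2$, and so $X$ is close to $1$.

\section{General analysis of the conditioned time}\label{math}

We first fix the notation for the lifetime and then state the theorem.

\begin{definition*}
A positive random variable $\sigma$ is \textbf{gamma with rate $\lambda>0$ and shape $\beta>0$} if
\begin{align}\label{gamma}
\P(\lambda\sigma>x)=\frac{1}{\Gamma(\beta)}\int_{x}^{\infty}y^{\beta-1}e^{-y}\,\dd y,\quad x\ge0.
\end{align}
The choice $\beta=1$ gives an exponential lifetime.
\end{definition*}

\begin{theorem}[Lawley \cite{lawley} for $m\ge1$]\label{main}
Let $\tau$ be any random variable satisfying \eqref{log} for some $C\in(0,\infty)$. Let $\sigma$ be independent of $\tau$ and gamma with rate $\lambda>0$ and fixed shape $\beta>0$. Then for every $m\in\R$,
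\begin{align*}
\E[\tau^{m}\,|\,\tau<\sigma]\sim\Big(\frac{C}{\lambda}\Big)^{m/2}\quad\text{as }\lambda\to\infty.
\end{align*}
\end{theorem}

\begin{remark}
Condition \eqref{log} implies that $\P(\tau\le0)=0$ and that $\P(\tau\le t)>0$ for every $t>0$. Nothing else is assumed about $\tau$. It may have atoms or infinite moments, and it may equal $+\infty$ with positive probability, in which case we set $C/\infty=0$.
\end{remark}

As in \cite{lawley}, it follows that the conditioned FPT becomes deterministic.

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{main}, as $\lambda\to\infty$,
\begin{align*}
\lambda\,\Var[\tau\,|\,\tau<\sigma]\to0
\quad\text{and}\quad
\frac{\sqrt{\Var[\tau\,|\,\tau<\sigma]}}{\E[\tau\,|\,\tau<\sigma]}\to0.
\end{align*}
\end{corollary}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}
\emph{Step 1: Two exponential tails.}
The random variables $V:=C/\tau$ and $W:=\lambda\sigma$ are independent, and their laws do not depend on $\lambda$. We have
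\begin{align}\label{tails}
\ln\P(V\ge x)\sim-x,\qquad \ln\P(W>x)\sim-x\quad\text{as }x\to\infty.
\end{align}
The first relation is \eqref{log} with $t=C/x$. The second holds because the integral in \eqref{gamma} is asymptotic to $x^{\beta-1}e^{-x}$, by l'H\^{o}pital's rule. Since $\E[e^{\theta Z}]=1+\int_{0}^{\infty}\theta e^{\theta x}\P(Z>x)\,\dd x$ for $Z\ge0$ and $\theta>0$, it follows from \eqref{tails} that
\begin{align*}
K_{\theta}:=\E[e^{\theta(V+W)}]=\E[e^{\theta V}]\,\E[e^{\theta W}]<\infty\quad\text{for every }\theta\in(0,1).
\end{align*}

\emph{Step 2: Jensen's inequality.}
Define
\begin{align*}
A:=\{\tau<\sigma\},\qquad r:=\sqrt{C\lambda},\qquad X:=\tau\sqrt{\lambda/C}.
\end{align*}
The event $A$ contains $\{\tau\le\sqrt{C/\lambda}<\sigma\}=\{V\ge r,\,W>r\}$, so independence and \eqref{tails} give
\begin{align}\label{lower}
\P(A)\ge\P(V\ge r)\,\P(W>r)=e^{-2r+o(r)}\quad\text{as }\lambda\to\infty.
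\end{align}
On $A$, we have $0<X<\infty$ and $r(X+1/X)=\lambda\tau+C/\tau\le W+V$. Fix $\theta\in(0,1)$. Once $\theta r\ge1$, the map $y\mapsto y^{\theta r}$ is convex, and therefore
\begin{align}\label{key}
\big(\E[e^{X+1/X}\,|\,A]\big)^{\theta r}
\le\E[e^{\theta r(X+1/X)}\,|\,A]
\le\frac{K_{\theta}}{\P(A)}
\le e^{2r+o(r)}.
\end{align}
Raising \eqref{key} to the power $1/(\theta r)$ gives $\limsup_{\lambda\to\infty}\E[e^{X+1/X}\,|\,A]\le e^{2/\theta}$. Since $\theta\in(0,1)$ is arbitrary and $X+1/X\ge2$, we conclude that
\begin{align}\label{limit}
\E[e^{X+1/X}\,|\,A]\to e^{2}\quad\text{as }\lambda\to\infty.
\end{align}

\emph{Step 3: Moments.}
Because $x+1/x=2+(x-1)^{2}/x$, the ratio
\begin{align*}
\frac{(x^{m}-1)^{2}}{e^{x+1/x}-e^{2}}
\end{align*}
is continuous on $(0,1)\cup(1,\infty)$ and tends to $m^{2}/e^{2}$ as $x\to1$. It tends to $0$ as $x\to0+$ and as $x\to\infty$. It is thus bounded by a constant $B_{m}$, and \eqref{limit} yields
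\begin{align}\label{L2}
\E[(X^{m}-1)^{2}\,|\,A]\le B_{m}\big(\E[e^{X+1/X}\,|\,A]-e^{2}\big)\to0\quad\text{as }\lambda\to\infty.
\end{align}
Hence $(\lambda/C)^{m/2}\,\E[\tau^{m}\,|\,A]=\E[X^{m}\,|\,A]\to1$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor}}

\begin{proof}
By \eqref{L2} with $m=1$, we have $\Var[X\,|\,A]\to0$ and $\E[X\,|\,A]\to1$. The two quantities in the corollary equal $C\,\Var[X\,|\,A]$ and $\sqrt{\Var[X\,|\,A]}/\E[X\,|\,A]$, respectively.
\end{proof}

\section{Examples}\label{examples}

The proof above is complete as it stands. The following examples show how much its inequalities lose and where it applies.

\subsection{Diffusion on the half line}

Let a searcher with diffusivity $D>0$ start at distance $L>0$ from a point target in one dimension, and let $\beta=1$. By the reflection principle, $\tau$ has the law of $L^{2}/(2DN^{2})$ with $N$ standard normal. Hence \eqref{log} holds with $C=L^{2}/(4D)$, and $V$ has the law of $N^{2}/2$. Using the classical formula $\E[e^{-\lambda\tau}]=e^{-2\sqrt{C\lambda}}$ \cite{redner}, we obtain
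\begin{align*}
K_{\theta}=(1-\theta)^{-3/2},\qquad \P(A)=e^{-2r}.
\end{align*}
For $r\ge2$, we may take $\theta=1-1/r$ in the first two inequalities of \eqref{key}. This gives
\begin{align*}
\E[e^{X+1/X}\,|\,A]\le\exp\Big(2+\frac{2+\frac32\ln r}{r-1}\Big),
\end{align*}
and then \eqref{L2} gives $\E[(X-1)^{2}\,|\,A]=O(r^{-1}\ln r)$. On the other hand, differentiating the Laplace transform twice shows that $\E[X\,|\,A]=1$ and $\E[(X-1)^{2}\,|\,A]=1/(2r)$ exactly. In this example, the method therefore finds the true rate of convergence up to a logarithm.

\subsection{Diffusion in higher dimensions}

Consider pure diffusion in $\R^{d}$ with diffusivity $D>0$. Suppose that the target is the closure of its interior, and that the initial distribution has compact support at distance $L>0$ from the target. It is shown in \cite{uni} that \eqref{log} holds with $C=L^{2}/(4D)$. Theorem~\ref{main} thus recovers the formula of \cite{lawley},
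\begin{align*}
\E[\tau^{m}\,|\,\tau<\sigma]\sim\Big(\frac{L}{2\sqrt{D\lambda}}\Big)^{m}\quad\text{as }\lambda\to\infty.
\end{align*}
The other applications in \cite{lawley}, which involve drift, variable diffusivity, obstacles, and partial absorption, likewise only require checking \eqref{log}. They carry over unchanged.

\subsection{Other inactivation times}

The gamma distribution entered the proof only through the second relation in \eqref{tails}. Theorem~\ref{main} therefore holds for $\sigma=W/\lambda$, where $W>0$ is any fixed random variable that is independent of $\tau$ and satisfies $\ln\P(W>x)\sim-x$. In particular, $W$ need not have a density. This also accounts for the absence of $\beta$ from \eqref{res0}, which was noted in \cite{lawley}: the shape parameter changes the tail of $W$ only by an algebraic factor.

\section{Discussion}

\subsection{Other short time behavior}

For subdiffusive searchers, the factor $t$ in \eqref{log} is typically replaced by a fractional power of $t$ \cite{sub,linn2023}. The argument needs only a different function in place of $x+1/x$.

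\begin{proposition}
Suppose that $\lim_{t\to0+}t^{q}\ln\P(\tau\le t)=-C$ for some $q,C\in(0,\infty)$, and let $\sigma$ be as in Theorem~\ref{main}. Then for every $m\in\R$,
\begin{align*}
\E[\tau^{m}\,|\,\tau<\sigma]\sim\Big(\frac{qC}{\lambda}\Big)^{m/(q+1)}\quad\text{as }\lambda\to\infty.
\end{align*}
\end{proposition}

\begin{proof}
Keep $A$ and $W$ as before, and set
\begin{align*}
a:=\Big(\frac{qC}{\lambda}\Big)^{1/(q+1)},\quad r:=\lambda a,\quad X:=\frac{\tau}{a},\quad V:=\frac{C}{\tau^{q}},\quad \phi(x):=x+\frac{x^{-q}}{q}.
\end{align*}
Then $r\to\infty$, $C/a^{q}=r/q$, and \eqref{tails} holds, so $K_{\theta}<\infty$ for $\theta\in(0,1)$. The event $A$ contains $\{\tau\le a<\sigma\}=\{V\ge r/q,\,W>r\}$, which has probability $e^{-\phi(1)r+o(r)}$. On $A$, we have $r\phi(X)=\lambda\tau+V\le W+V$. The function $\phi$ has its unique minimum at $1$, so Step~2 gives $\E[e^{\phi(X)}\,|\,A]\to e^{\phi(1)}$. Finally, $\phi''(1)=q+1>0$, and $e^{\phi(x)}$ grows faster than any power of $x$ or $1/x$ at both ends of $(0,\infty)$. Thus $(x^{m}-1)^{2}/(e^{\phi(x)}-e^{\phi(1)})$ is bounded, and Step~3 gives $\E[X^{m}\,|\,A]\to1$.
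\end{proof}

\subsection{Relations to prior work}

The closest work is \cite{lawley}. The theorem and its corollary are due to that paper, as are the rescaling by $\sqrt{C/\lambda}$ and the role of the function $x+1/x$. For the half line with an exponential lifetime, the conditional mean had been computed exactly by Meerson and Redner \cite{meerson}. Later work treats fast inactivation on networks \cite{networks} and the probability that a conditioned searcher finds a given target \cite{linn2024}.

If $\beta=1$, then $\P(A)=\E[e^{-\lambda\tau}]$, and the relation $\ln\P(A)\sim-2\sqrt{C\lambda}$ is one direction of de Bruijn's Tauberian theorem \cite[Theorem~4.12.9]{bgt}. Voss \cite{voss} proves this direction by Laplace's principle, and Linn and Lawley \cite{linn2023} obtain it in the context of stochastic resetting. Since $\ln\E[e^{-\lambda\tau}]$ is convex in $\lambda$, one may differentiate this relation to obtain the case $m=\beta=1$ of Theorem~\ref{main}. That route leaves the main estimate inside the Tauberian theorem, and it needs further arguments for general $m$ and $\beta$. We use only the easy lower bound \eqref{lower}, which for $\beta=1$ is the exponential Markov inequality, as in \cite{voss}. The matching upper bound is a byproduct of our proof, since \eqref{key} implies $\P(A)\le K_{\theta}e^{-2\theta r}$. We note also that $A=\{VW>r^{2}\}$, and that tails of such products are studied in \cite{debicki}.

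Bounding a conditional mean given $A$ in terms of an exponential moment and $\ln(1/\P(A))$ is a standard use of Jensen's inequality. It is a form of Pisier's argument for maximal inequalities; see \cite[Chapter~2]{massart}. Our contribution is to apply it to $V+W$, and to observe that the resulting bound meets the pointwise bound $X+1/X\ge2$ in the limit.

\subsection{Conclusion}

We have derived the fast inactivation moment formula from the chain of inequalities \eqref{key}. The argument needs no integral formula for the conditional moments, no splitting of integrals into regions, and no Laplace or Tauberian asymptotics. The unknown factor $e^{o(1/t)}$ in the distribution of $\tau$ never has to be canceled. It enters only through the constant $K_{\theta}$ and a factor $e^{o(r)}$, and both disappear when we take the root in \eqref{key}.

\begin{thebibliography}{99}

\bibitem{bgt}
N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

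\bibitem{debicki}
K.~D\c{e}bicki, J.~Farkas, and E.~Hashorva, \emph{Random scaling of Gumbel risks}, arXiv:1312.7132, 2013.

\bibitem{grebenkov}
D.~S. Grebenkov and J.-F. Rupprecht, \emph{The escape problem for mortal walkers}, J. Chem. Phys., 146 (2017), 084106.

\bibitem{lawley}
S.~D. Lawley, \emph{The effects of fast inactivation on conditional first passage times of mortal diffusive searchers}, arXiv:2003.05515, 2020.

\bibitem{networks}
S.~D. Lawley, \emph{Extreme first passage times for random walks on networks}, arXiv:2008.04496, 2020.

\bibitem{sub}
S.~D. Lawley, \emph{Extreme statistics of anomalous subdiffusion following a fractional Fokker-Planck equation: Subdiffusion is faster than normal diffusion}, arXiv:2004.14994, 2020.

\bibitem{uni}
S.~D. Lawley, \emph{Universal formula for extreme first passage statistics of diffusion}, Phys. Rev. E, 101 (2020), 012413.

\bibitem{linn2023}
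S.~Linn and S.~D. Lawley, \emph{First passage times under frequent stochastic resetting}, arXiv:2302.05409, 2023.

\bibitem{linn2024}
S.~Linn and S.~D. Lawley, \emph{Hitting probabilities for fast stochastic search}, arXiv:2404.01142, 2024.

\bibitem{ma}
J.~Ma, M.~Do, M.~A. Le~Gros, C.~S. Peskin, C.~A. Larabell, Y.~Mori, and S.~A. Isaacson, \emph{Strong intracellular signal inactivation produces sharper and more robust signaling from cell membrane to nucleus}, PLoS Comput. Biol., 16 (2020), e1008356.

\bibitem{massart}
P.~Massart, \emph{Concentration Inequalities and Model Selection}, Lecture Notes in Math. 1896, Springer, 2007.

\bibitem{meerson}
B.~Meerson and S.~Redner, \emph{Mortality, redundancy, and diversity in stochastic search}, Phys. Rev. Lett., 114 (2015), 198101.

\bibitem{redner}
S.~Redner, \emph{A Guide to First-Passage Processes}, Cambridge University Press, 2001.

\bibitem{voss}
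J.~Voss, \emph{Upper and lower bounds in exponential Tauberian theorems}, arXiv:0908.0642, 2009.

\end{thebibliography}

\end{document}
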